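\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\lcm}{lcm}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title{Nef partitions in codimension $2$ by doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Przyjalkowski and Shramov on the
existence of nice nef partitions for smooth well formed Fano weighted complete
intersections of codimension~$2$. The weights are distributed between the two
degrees one at a time, so that a new weight at least doubles the least common
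multiple of the non-empty part it joins, and at most doubles its sum.
\end{abstract}

\maketitle

\section{Introduction}

Givental's construction~\cite{Gi98} of a Landau--Ginzburg model for a Fano
complete intersection in a toric variety starts by distributing the boundary
divisors among the defining equations. For a weighted projective space this is
a problem about integers. Consider a smooth well formed complex Fano weighted
complete intersection $X\subset\PP(a_0,\ldots,a_n)$ of multidegree
$(d_1,\ldots,d_c)$; our terminology is that of~\cite{Do82} and~\cite{IF00}.

\begin{definition}[{see \cite[Definition~1.1]{PSh19} and \cite[\S1]{Ov23}}]
A decomposition
$$
\{0,\ldots,n\}=S_0\sqcup S_1\sqcup\ldots\sqcup S_c
$$
is a \emph{nef partition} for $X$ if $\sum_{j\in S_i}a_j=d_i$ for
$1\le i\le c$. It is \emph{nice} if $a_j=1$ for some $j\in S_0$. It is
\emph{strong} if $a_j=1$ for all $j\in S_0$, and $a_j$ divides $d_i$ whenever
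$j\in S_i$ and~$i\ge 1$.
\end{definition}

A nice nef partition allows one to write Givental's model as a Laurent
polynomial. Przyjalkowski~\cite{Prz11} constructed such partitions for complete
intersections of Cartier divisors, in particular for hypersurfaces. The purpose
of this note is to give a simple proof of the following theorem of
Przyjalkowski and Shramov.

\begin{theorem}[{\cite[Theorem~1.3]{PSh19}}]
\label{theorem:main}
Every smooth well formed Fano weighted complete intersection of codimension~$2$
has a nice nef partition. Moreover, this partition can be chosen to be strong.
\end{theorem}

The second assertion is not stated in~\cite{PSh19}, but it follows from the
proof given there. That proof splits the weights greater than~$1$ into two
parts so that, in the $i$-th part, the sum is at most the least common
multiple, which in turn divides~$d_i$. To achieve this, it encodes the weights
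by a graph and proves the inequality for a whole class of graphs. It treats
separately small graphs, graphs with and without leaves, and disconnected
graphs, and it has to avoid the exceptional triple~$6,10,15$.

Recently Przyjalkowski and Shramov proved that nice nef partitions exist in
every codimension~\cite[Theorem~1.3]{PSh26}. After reducing to the case when no
weight equals a degree, they pack the weights greedily in non-increasing order.
If the packing fails, an induction using the semigroups generated by the
weights shows that every part has at least two elements. A contradiction then
comes from comparing the product of the weights with the product of the
degrees, with all even factors multiplied by~$9/8$. The resulting partition
need not be strong. Indeed, Ovcharenko~\cite{Ov23} showed that strong
partitions may not exist in codimension greater than~$3$.

We aim at the same kind of splitting as~\cite{PSh19}, from the same geometric
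input, and we complete it with weights equal to~$1$ in the same way. As
in~\cite{PSh26}, larger weights are placed first. What is new is the rule for
placing a weight: we send it to a part where a suitable prime power dividing it
has not yet occurred. The least common multiple of that part then grows at
least as fast as its sum. This single induction needs no graphs, no estimates
for products and no reduction steps, and it has no exceptional weights. For
related results under non-divisibility assumptions on the weights,
see~\cite[Lemma~6.1]{PST17} and~\cite[Theorem~1.10]{Ov23}.

In~\S\ref{section:WCI} we recall the two standard properties of weights and
degrees that we use. The induction is carried out in~\S\ref{section:lcm}.
In~\S\ref{section:proof} we deduce Theorem~\ref{theorem:main} and explain what
the argument gives in other codimensions.

\section{Smooth weighted complete intersections}
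\label{section:WCI}

Let $X\subset\PP=\PP(a_0,\ldots,a_n)$ be as in the introduction. By adjunction,
the canonical sheaf of $X$ is $\mathcal{O}_X(\sum d_i-\sum a_j)$,
see~\cite[Theorem~3.3.4]{Do82} or~\cite[6.14]{IF00}. So the Fano condition
reads
\begin{equation}
\label{eq:Fano}
a_0+\ldots+a_n>d_1+\ldots+d_c.
\end{equation}

Smoothness and well formedness give
\begin{equation}
\label{eq:count}
\#\{j : \delta \text{ divides } a_j\}\le\#\{i : \delta \text{ divides } d_i\}
\quad\text{for every integer } \delta>1,
\end{equation}
see~\cite[Lemma~2.15]{PSh20}. Let us recall the reason. Suppose that $\delta$
divides exactly $k\ge 1$ weights. Setting the other coordinates to zero, we
obtain a subspace $\Pi\subset\PP$ of dimension~$k-1$. It lies in the singular
locus of~$\PP$ by~\cite[5.15]{IF00}, and $X$ is disjoint from this locus
by~\cite[Proposition~2.11]{PSh20}. Hence at least $k$ of the equations of $X$
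do not vanish identically on~$\Pi$. The degree of each such equation is
divisible by~$\delta$.

\section{Sums and least common multiples}
\label{section:lcm}

This section is purely arithmetic. For a set $V$ of indices, we denote by
$\Sigma V$ the sum and by $\lcm V$ the least common multiple of the
numbers~$a_j$, $j\in V$. In particular, $\Sigma\varnothing=0$ and
$\lcm\varnothing=1$.

\begin{lemma}
\label{lemma:doubling}
Let $a_0,\ldots,a_n$ and $d_1,d_2$ be positive integers
satisfying~\eqref{eq:count}. Then every set $W\subset\{j : a_j>1\}$ has a
decomposition $W=V_1\sqcup V_2$ such that, for $i=1,2$,
$$
\Sigma V_i\le\lcm V_i \quad\text{and}\quad \lcm V_i \text{ divides } d_i.
$$
\end{lemma}

\begin{proof}
We use induction on $\#W$, the case $W=\varnothing$ being trivial. Take
$r\in W$ with the smallest weight~$a_r$, and decompose
$W\setminus\{r\}=V_1\sqcup V_2$ by the induction hypothesis.

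By~\eqref{eq:count} with $\delta=a_r$, at most one of the two degrees is not
divisible by~$a_r$. Choose a prime power $q>1$ that divides $a_r$ and does not
divide this degree, if there is one. Thus every degree divisible by $q$ is
divisible by~$a_r$.

Since $q$ divides $a_r$, inequality~\eqref{eq:count} shows that $q$ divides
strictly fewer weights $a_j$ with $j\ne r$ than degrees. So there is an $i$
such that $q$ divides $d_i$, but divides no $a_j$ with~$j\in V_i$. We claim
that $V_i$ can be replaced by $V=V_i\cup\{r\}$.

Both $\lcm V_i$ and $a_r$ divide $d_i$, hence so does $\lcm V$. If $V_i$ is
empty, then $\Sigma V=a_r=\lcm V$. Otherwise $a_r\le\Sigma V_i$ by the choice
of~$r$. Being a prime power, $q$ does not divide $\lcm V_i$, while it does
divide $\lcm V$. Therefore $\lcm V$ is a proper multiple of $\lcm V_i$, and
\[
\Sigma V\le 2\,\Sigma V_i\le 2\lcm V_i\le\lcm V. \qedhere
\]
\end{proof}

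\begin{example}
Consider the weights $15,10,6$ with $d_1=d_2=30$, which require separate
treatment in~\cite{PSh19} because $15+10+6>30$. Taking $q=3$ for the
weight~$15$ and $q=2$ for the weight~$10$, we may put both into the first part.
For the weight~$6$ we can take $q=2$ or~$q=3$. Either of these already occurs
in the first part, so the rule sends $6$ to the second one.
\end{example}

\section{Proof of the main theorem}
\label{section:proof}

It remains to distribute the weights equal to~$1$.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Apply Lemma~\ref{lemma:doubling} to $W=\{j : a_j>1\}$. The integers
$$
e_1=d_1-\Sigma V_1,\qquad e_2=d_2-\Sigma V_2
$$
are non-negative. By~\eqref{eq:Fano}, the number of indices $j$ with $a_j=1$ is
$$
a_0+\ldots+a_n-\Sigma V_1-\Sigma V_2>e_1+e_2.
$$
Form $S_1$ by adding $e_1$ of these indices to $V_1$, form $S_2$ by adding
$e_2$ others to $V_2$, and let $S_0$ consist of the rest. For $i=1,2$ we have
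$\Sigma S_i=d_i$, and all weights indexed by $S_i$ divide~$d_i$. The set $S_0$
is non-empty, and all weights indexed by it equal~$1$. Thus
$S_0\sqcup S_1\sqcup S_2$ is a nef partition which is both nice and strong.
\end{proof}

\begin{remark}
The assumption $c=2$ was used only to choose~$q$. So the same proof, with $c$
parts instead of two, gives a nice strong nef partition in any codimension,
provided that every weight $a_j>1$ has a prime power divisor $q>1$ that divides
the same degrees as $a_j$ does. This holds if each weight either is a prime
power or divides all degrees but at most one. In particular, it holds for
hypersurfaces and for the complete intersections of Cartier divisors considered
in~\cite{Prz11}.

Some assumption of this kind is needed. By~\cite[Example~1.7]{Ov23}, a general
complete intersection of multidegree $(16,21,25,30)$ in
$\PP(1,\ldots,1,6,10,15)$, with at least $62$ weights equal to~$1$, is smooth,
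well formed and Fano, but has no strong nef partition. Here no $q$ is available
for the weight~$6$, since $2$ divides $16$ and $3$ divides~$21$. Thus our
argument does not recover the theorem of~\cite{PSh26} in arbitrary codimension.
\end{remark}

\begin{thebibliography}{PST17}

\bibitem[Do82]{Do82}
I.~Dolgachev, \emph{Weighted projective varieties}, Group actions and vector
fields, Lecture Notes in Math. \textbf{956}, Springer, 1982, 34--71.

\bibitem[Gi98]{Gi98}
A.~Givental, \emph{A mirror theorem for toric complete intersections},
Topological field theory, primitive forms and related topics, Progr. Math.
\textbf{160}, Birkh\"auser, 1998, 141--175.

\bibitem[IF00]{IF00}
A.~R.~Iano-Fletcher, \emph{Working with weighted complete intersections},
Explicit birational geometry of 3-folds, London Math. Soc. Lecture Note Ser.
\textbf{281}, Cambridge Univ. Press, 2000, 101--173.

\bibitem[Ov23]{Ov23}
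M.~Ovcharenko, \emph{On the existence of nef-partitions for smooth well-formed
Fano weighted complete intersections}, arXiv:2306.08611.

\bibitem[PST17]{PST17}
M.~Pizzato, T.~Sano, L.~Tasin, \emph{Effective nonvanishing for Fano weighted
complete intersections}, Algebra Number Theory \textbf{11} (2017), 2369--2395.

\bibitem[Prz11]{Prz11}
V.~Przyjalkowski, \emph{Hori--Vafa mirror models for complete intersections in
weighted projective spaces and weak Landau--Ginzburg models}, Cent. Eur. J.
Math. \textbf{9} (2011), 972--977.

\bibitem[PSh19]{PSh19}
V.~Przyjalkowski, C.~Shramov, \emph{Nef partitions for codimension $2$ weighted
complete intersections}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{19}
(2019); arXiv:1702.00431.

\bibitem[PSh20]{PSh20}
V.~Przyjalkowski, C.~Shramov, \emph{Bounds for smooth Fano weighted complete
intersections}, Commun. Number Theory Phys. \textbf{14} (2020);
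arXiv:1611.09556.

\bibitem[PSh26]{PSh26}
V.~Przyjalkowski, C.~Shramov, \emph{Existence of weak Landau--Ginzburg models
for weighted complete intersections}, arXiv:2610.38727.

\end{thebibliography}

\end{document}
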